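\documentclass[prd,amsmath,nofootinbib,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A stability criterion for Lorentz-breaking tensor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vacuum expectation values of tensor fields in Minkowski space are compatible with positive energy. The Lagrangian may be any local Lorentz scalar, with any number of derivatives, parity-odd terms, constraints and potentials. We assume only that its linearization has no gauge invariance. It is shown that a Lorentz-breaking vacuum can have non-negative fluctuation energy in all frames if and only if the subgroup it leaves unbroken is compact. This excludes the antisymmetric two-tensor on its own, and implies that a stable model in which it has an expectation value needs at least five massless modes. We then find all models with a bounded Hamiltonian that are at most quadratic in first derivatives and have an invertible kinetic matrix. They are sigma models with a Riemannian target space. For kinetic terms quadratic in the antisymmetric tensor we also treat the cases with a linearized gauge invariance. Explicit stable models are given, including a minimal family and a model with a smooth potential.
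\end{abstract}

\maketitle

\section{Introduction}

A tensor field with a nonzero vacuum expectation value breaks Lorentz invariance spontaneously \cite{KS}, and provides a possible origin for the coefficients of the Standard-Model Extension \cite{SME}. The best studied examples are the bumblebee and Einstein-aether models, which contain a single vector \cite{KS,JM}. Models with an antisymmetric two-tensor \cite{ABK} or a symmetric one \cite{Cardinal} have been constructed as well.

It is difficult to give such models a Hamiltonian that is bounded from below. Among the usual kinetic terms for a vector of fixed norm, only the sigma-model term achieves this, and only for a timelike vector \cite{Bluhm,Carroll}. For the antisymmetric tensor, Potting \cite{Potting} showed that no parity-even kinetic term quadratic in the field does so if the potential is of Lagrange-multiplier type. He then obtained a stable model by adding a timelike vector. Parity-odd terms, terms of higher order in the field, smooth potentials and the form of the most general stable model were left open.

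Further results exist for particular Lagrangians. Hernaski studied the effective action of the Nambu-Goldstone (NG) modes of the antisymmetric tensor, and found that only one of them may propagate \cite{Hernaski}. Seifert showed that the Hamiltonian for the Kalb-Ramond kinetic term is singular on the vacuum manifold \cite{Seifert}. More recently, Zhu, Li and Xiao found that Maxwell-type kinetic terms give a bounded Hamiltonian if the potential is cubic in the squared norm of the field \cite{Zhu}. The vector case was analyzed further by Bailey, Potting and Walter-Cardona \cite{BPW}. In these models the linearized equations have a gauge invariance that the full equations lack.

Here we give a criterion that does not depend on the choice of Lagrangian or of tensor fields. Barring a linearized gauge invariance, a Lorentz-breaking vacuum can be stable if and only if its unbroken subgroup is compact. For internal symmetries it is familiar that noncompact groups lead to ghosts. That argument does not carry over to the Lorentz group, which also acts on the derivatives, and ghost-free examples with a noncompact unbroken subgroup have in fact been proposed \cite{ADP}. We will see why they do not evade the criterion.

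Section \ref{sec:setting} recalls the model of Ref.\ \cite{Potting} and fixes the general setting. In section \ref{sec:linear} we show that compactness is necessary, for arbitrary constraints and derivative order. Section \ref{sec:nonlinear} treats the exact Hamiltonian of models with an invertible kinetic matrix, and classifies the stable two-derivative ones. The antisymmetric tensor on its own is the subject of section \ref{sec:AS}. In section \ref{sec:models} we show that compactness is sufficient and give examples. Section \ref{sec:conclusions} contains our conclusions.

The metric has signature $(-+++)$, and $c=1$.

\section{Review of the hybrid model, and general setting}
\label{sec:setting}

The hybrid model of Ref.\ \cite{Potting} contains an antisymmetric tensor $B_{\mu\nu}$ and a vector $A^\mu=a\,u^\mu$, with $u^\mu u_\mu=-1$. For unit values of its two couplings it can be written as
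\begin{equation}
\mathcal L=-\tfrac12\partial_\lambda A_\mu\partial^\lambda A^\mu
-\tfrac14 h^{\mu\rho}h^{\nu\sigma}\partial_\lambda B_{\mu\nu}\partial^\lambda B_{\rho\sigma},
\qquad h^{\mu\nu}=\eta^{\mu\nu}+2u^\mu u^\nu .
\label{hybrid}
\end{equation}
Lagrange multipliers fix the lengths of the electric and magnetic parts of $B_{\mu\nu}$ in the rest frame of $u^\mu$. There are seven propagating modes, and their energy is positive because $h^{\mu\nu}$ is positive definite.

Now let $\Phi$ be any finite collection of real tensor fields, which may include scalars, Lagrange multipliers and auxiliary fields. It transforms in a representation $\rho$ of the proper orthochronous Lorentz group $\mathcal G$. We allow $\Phi$ to be restricted to an invariant submanifold $\mathcal M$, as happens when algebraic constraints have been solved. The Lagrangian is a Lorentz scalar that depends smoothly on $\Phi$ and finitely many of its derivatives, and not explicitly on $x$.

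A vacuum is a constant solution $\bar\Phi$. Its unbroken subgroup is
\begin{equation}
\mathcal S=\{\Lambda\in\mathcal G:\ \rho(\Lambda)\bar\Phi=\bar\Phi\},
\end{equation}
and we assume throughout that $\mathcal S\neq\mathcal G$. The corresponding Lie algebras are $\mathfrak s$ and $\mathfrak g$. The NG directions form the space $\mathcal T=\rho(\mathfrak g)\bar\Phi$, of dimension $6-\dim\mathcal S$.

The quadratic action for a fluctuation $\psi$ about $\bar\Phi$ is
\begin{equation}
I_2=\tfrac12\int d^4x\;\psi^TQ(-i\partial)\,\psi .
\end{equation}
Here $Q(k)$ is a matrix polynomial, Hermitian for real $k$, which satisfies
\begin{equation}
Q(-k)=Q(k)^T,\qquad \rho(\Lambda)^TQ(\Lambda k)\rho(\Lambda)=Q(k)\quad(\Lambda\in\mathcal S).
\label{covariance}
\end{equation}
Since every $\rho(\Lambda)\bar\Phi$ is a constant solution, we have
\begin{equation}
\mathcal T\subset\ker Q(0).
\label{NG}
\end{equation}

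We call the vacuum \emph{gauge-free} if $\det Q(k)$ does not vanish identically. This allows for constraints, such as those of the Proca field or those imposed by multipliers. If the vacuum is not gauge-free, $Q(k)$ has a polynomial null vector. The linearized equations then have solutions containing an arbitrary function of spacetime, so they do not determine the fluctuations from initial data.

Let $\mathcal E$ be the Noether energy relative to the vacuum. On solutions it equals the Hamiltonian. Off shell it obeys $d\mathcal E/dt=-\int d^3x\,\dot\Phi\cdot\delta I/\delta\Phi$, with $I$ the action. Hence it has no term linear in $\psi$, and its quadratic part obeys
\begin{equation}
\frac{d\mathcal E_2}{dt}=-\int d^3x\;\dot\psi^TQ(-i\partial)\psi .
\label{work}
\end{equation}
We call the vacuum \emph{stable} if, in every inertial frame, $\mathcal E_2\ge0$ for all linearized solutions that decrease rapidly at spatial infinity. As in Ref.\ \cite{Carroll}, all frames have to be considered, because changing the frame is equivalent to passing to another vacuum $\rho(\Lambda)\bar\Phi$ with the same energy density.

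We will use the following fact twice. It is proved in Appendix \ref{app}.
\begin{quote}
$(\ast)$ Suppose that $\rho(e^{tX})$ is bounded on $\mathcal T$, for $t\in\mathbb R$, whenever $X\in\mathfrak s$ generates a boost or a null rotation. Then $\mathcal S$ is compact.
\end{quote}

\section{The linearized equations of motion}
\label{sec:linear}

In this section we assume that the vacuum is gauge-free and stable, and work out the consequences for the propagator $D(k)=Q(k)^{-1}$. No Dirac constraint analysis will be needed. We only use solutions of the field equations, and these satisfy all constraints automatically.

\subsection{Energy of the fluctuations}
\label{sub:energy}

In the frame with four-velocity $n$ we write $k^\mu=(\omega,\vec k)$, so that $\omega=-n\cdot k$. We call the frame \emph{admissible} if the highest-degree homogeneous part of $\det Q$ is nonzero at $k=n$, and $n\cdot k$ is not a factor of $\det Q$. Admissible frames are dense. In such a frame $\det Q$ is a polynomial in $\omega$ with constant leading coefficient, so its roots depend continuously on $\vec k$.

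We produce solutions by switching a source on and off, as in the passivity argument of linear response theory. Let $j(t)$ be a smooth complex vector function of compact support, and put $\hat\jmath(\omega)=\int dt\,e^{i\omega t}j(t)$. Define
\begin{equation}
\psi_{\vec k}(t)=-\frac1{2\pi}\int_{\mathrm{Im}\,\omega=\gamma}d\omega\;e^{-i\omega t}D(\omega,\vec k)\,\hat\jmath(\omega),
\end{equation}
where the contour lies above all poles. This function satisfies $Q\psi_{\vec k}=-j$. It vanishes before the source acts, and solves the free equations afterwards.

Now form the real wave packet $\int d^3k\,f(\vec k)e^{i\vec k\cdot\vec x}\psi_{\vec k}(t)+\text{c.c.}$, with $f$ smooth and supported in a small ball away from $\vec k=0$. By Eq.\ \eqref{work} its final energy is
\begin{equation}
\mathcal E_2=(2\pi)^3\int d^3k\,|f(\vec k)|^2\varepsilon(\vec k),\qquad
\varepsilon(\vec k)=2\,\mathrm{Re}\int dt\,j^\dagger\dot\psi_{\vec k}.
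\end{equation}
The time integral equals $(i/2\pi)\int_{\mathrm{Im}\,\omega=\gamma}F\,d\omega$, where
\begin{equation}
F(\omega)=\omega\,\hat\jmath(\bar\omega)^\dagger D(\omega,\vec k)\,\hat\jmath(\omega).
\end{equation}
As $\overline{F(\omega)}=F(\bar\omega)$, adding the complex conjugate closes the contour, and
\begin{equation}
\varepsilon(\vec k)=\sum\mathrm{Res}\,F .
\end{equation}
The contour integral is continuous in $\vec k$. Stability therefore requires $\varepsilon(\vec k)\ge0$ for every real $\vec k$ and every $j$.

Any finite number of Taylor coefficients of $\hat\jmath$, at finitely many points, can be prescribed freely, because the functions $t^re^{i\omega t}$ are linearly independent. Suppose that $\omega D$ has a pole of order $r$ at $\omega_0$, with Laurent coefficients $R_1,\dots,R_r$ and $R_r\ne0$. Let $\hat\jmath$ vanish to high order at all poles other than $\omega_0$ and $\bar\omega_0$, and let $v,w$ be arbitrary vectors.

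If $\omega_0$ is not real, take $\hat\jmath\simeq(\omega-\omega_0)^{r-1}v$ near $\omega_0$ and $\hat\jmath\simeq w$ near $\bar\omega_0$. This gives $\varepsilon=2\,\mathrm{Re}\,w^\dagger R_rv$. If $\omega_0$ is real and $r\ge2$, take $\hat\jmath\simeq w+(\omega-\omega_0)^{r-1}v$. This gives $\varepsilon=w^\dagger R_1w+2\,\mathrm{Re}\,w^\dagger R_rv$. Both expressions can be made negative. For a real simple pole, $\hat\jmath(\omega_0)=w$ gives $\varepsilon=w^\dagger R_1w$. We thus arrive at the following condition.
\begin{quote}
$(\ast\ast)$ In every admissible frame, and for every real $\vec k$, the poles of $\omega D(\omega,\vec k)$ are real and simple, with positive semi-definite residues.
\end{quote}

Nonlinear constraints cannot remove these wave packets at any order of perturbation theory. At each order one has to solve $Q\psi^{(r)}=J^{(r)}$, where $J^{(r)}$ is built from lower orders and has a smooth, compactly supported spatial Fourier transform. A solution is $\psi^{(r)}=(\mathrm{adj}\,Q)\chi$, with $(\det Q)\chi=J^{(r)}$. For each $\vec k$ this is an ordinary differential equation in $t$ with constant leading coefficient, so it can always be solved, smoothly in $\vec k$.

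\subsection{Dispersion relations}
\label{sub:dispersion}

Write $\mathrm{tr}\,D=\nu/p$, with real polynomials $\nu$ and $p$ that have no common factor. Fix an admissible frame. Since $p$ divides $\det Q$, its leading coefficient in $\omega$ is constant.

Call $\vec k$ generic if $\det Q(0,\vec k)\ne0$ and the resultant of $p$ and $\nu$ with respect to $\omega$ is nonzero. The other values form a proper algebraic subset. A nonzero positive semi-definite matrix has positive trace. By $(\ast\ast)$, the roots $\omega_j(\vec k)$ of $p$ at generic $\vec k$ are therefore exactly the poles of $D$, and they are real, simple and nonzero. By continuity they are real for all $\vec k$. We label them in increasing order.

Next consider a real zero $k\ne0$ of $p$ at which $\nu\ne0$ and $\partial p/\partial k^\mu\ne0$. We call such a zero regular. All roots at generic $\vec k$ are regular zeros. Applying $(\ast\ast)$ in any admissible frame $n$ with $n\cdot k\neq0$ gives
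\begin{equation}
-\frac{(n\cdot k)\,\nu(k)}{n\cdot\partial p(k)}>0 .
\end{equation}
So the product $(n\cdot k)(n\cdot\partial p)$ does not change sign as $n$ ranges over the future timelike vectors. A linear function of $n$ changes sign there precisely when its coefficient vector is spacelike. Hence either $k$ and $\partial p$ are both causal, or they are spacelike and parallel.

The second alternative cannot occur. Near a spacelike regular zero, the surface $p=0$ would have its normal parallel to $k$ everywhere, so $k^2$ would have a constant value $\mu^2>0$ on it. Then $k^2-\mu^2$ would divide $p$, giving the complex roots $\omega=\pm i\mu$ at $\vec k=0$.

For generic $\vec k$ we conclude that $|\omega_j|\ge|\vec k|$ and $|\partial\omega_j/\partial\vec k|\le1$. The segment from the origin to a generic point contains only finitely many nongeneric points. Integrating along it, and then using continuity, we obtain for all $\vec k$
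\begin{equation}
|\vec k|\le|\omega_j(\vec k)|\le|\vec k|+|\omega_j(0)| .
\end{equation}

The quantities $\xi_j=\omega_j^2-|\vec k|^2$ are thus non-negative and grow at most linearly. Their power sums are symmetric polynomials in the roots of $p$, and hence polynomials in $\vec k$. The first one, $\sum_j\xi_j$, is a non-negative polynomial of at most linear growth, so it is constant. Each $\xi_j$ is then bounded, which makes all the power sums constant. The $\xi_j$ are therefore independent of $\vec k$. We denote their distinct values by $m_l^2\ge0$.

It follows that $\prod_l(k^2+m_l^2)D$ has no poles in $\omega$ for generic $\vec k$. Divide $\prod_l(k^2+m_l^2)\,\mathrm{adj}\,Q$ by $\det Q$, as polynomials in $\omega$. The remainder is polynomial in $\vec k$ and vanishes generically, so it is zero. Consequently
\begin{equation}
D(k)=\frac{P(k)}{\prod_l(k^2+m_l^2)},
\label{propagator}
\end{equation}
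with $P$ a matrix polynomial. All dispersion relations are exactly Lorentz invariant.

This intermediate result is a classical counterpart of theorems of Borchers and Buchholz \cite{BB} and of Bros and Epstein \cite{BE}, who derived Lorentz-invariant spectra in quantum field theory from locality and positive energy. See also Ref.\ \cite{KL}. Equation \eqref{propagator} still allows Lorentz violation in the numerator, to which we turn now.

\subsection{Nambu-Goldstone modes}
\label{sub:NG}

By Eq.\ \eqref{propagator}, the matrix $N(k)=-k^2D(k)$ is regular on the light cone, including its tip. The residue of $\omega D$ at $\omega=\pm|\vec k|$ is $N/2$. Condition $(\ast\ast)$ therefore gives $N(k)\ge0$ on both halves of the cone.

Expand $N=N_0+N_1+N_2+\dots$ and $Q=Q_0+Q_1+Q_2+\dots$ in homogeneous powers of $k$. The matrix $N_0$ is real, symmetric and positive semi-definite. By Eq.\ \eqref{covariance},
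\begin{equation}
\rho(\Lambda)N_0\,\rho(\Lambda)^T=N_0\qquad(\Lambda\in\mathcal S).
\label{N0}
\end{equation}
The first three orders of the identity $QN=-k^2$ read
\begin{align}
Q_0N_0&=0,\label{o0}\\
Q_0N_1+Q_1N_0&=0,\label{o1}\\
Q_0N_2+Q_1N_1+Q_2N_0&=-k^2.\label{o2}
\end{align}

Let $w\in\ker N_0$. On the light cone we have $0\le w^\dagger Nw=w^\dagger N_1w+O(|k|^2)$, and the leading term is odd in $k$. It must vanish for null $k$, and by linearity for all $k$. Polarizing in $w$, we find that $N_1w$ is orthogonal to $\ker N_0$. It therefore lies in the range of $N_0$.

Now let $v\in\ker Q_0$. Equation \eqref{o1} gives $v^\dagger Q_1N_0=0$, so that $v^\dagger Q_1N_1w=0$. Contracting Eq.\ \eqref{o2} with $v^\dagger$ and $w$ then leaves $v^\dagger w=0$. Thus $v$ is in the range of $N_0$. Together with Eq.\ \eqref{o0}, this proves that
\begin{equation}
\ker Q(0)=\mathrm{range}\,N_0 .
\end{equation}

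On this space the formula $\langle N_0w,N_0w'\rangle=w^TN_0w'$ defines a positive definite inner product, which is $\mathcal S$-invariant by Eq.\ \eqref{N0}. According to Eq.\ \eqref{NG} the space contains $\mathcal T$. Hence $\rho(\mathcal S)$ is bounded on $\mathcal T$, and $(\ast)$ applies.

We can also count modes. On the light cone $QN=0$, so the columns of $N$ are polarizations of massless waves. Near the tip the rank of $N$ is at least that of $N_0$, which is at least $\dim\mathcal T$. This establishes our main result.
\begin{quote}
(I) \emph{A stable, gauge-free, Lorentz-breaking vacuum has a compact unbroken subgroup $\mathcal S$, and at least $6-\dim\mathcal S$ massless modes.}
\end{quote}

There is no conflict with the ghost-free examples of Ref.\ \cite{ADP}, where a vector along the $z$ axis leaves $SO(1,2)$ unbroken. In the Proca-type example, for instance, $\det Q$ has a factor $k_z^2$, contrary to Eq.\ \eqref{propagator}. This factor gives no propagating mode in frames orthogonal to the vector, but those frames are not admissible. In an admissible frame it leads to negative energies.

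\section{Models with an invertible kinetic matrix}
\label{sec:nonlinear}

We now consider Lagrangians $\mathcal L(\Phi,\partial\Phi)$ with first derivatives only. All multipliers are assumed to have been eliminated, and $\Phi^a$ are coordinates on $\mathcal M$. Define
\begin{equation}
K^{\mu\nu}_{ab}=\frac{\partial^2\mathcal L}{\partial(\partial_\mu\Phi^a)\,\partial(\partial_\nu\Phi^b)}\bigg|_{\partial\Phi=0}.
\end{equation}
We regard $K(k,k)=K^{\mu\nu}k_\mu k_\nu$ as a quadratic form on the tangent space of $\mathcal M$, and write $K(k,k')$ for its polarization in $k$.

Where $K^{00}$ is invertible there are no constraints, and we can make exact statements about the Hamiltonian. We use initial data that equal a vacuum outside a bounded region. If one such configuration has negative energy, disjoint copies of it have arbitrarily negative energy. Boundedness from below is therefore equivalent to $\mathcal E\ge0$.

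\subsection{Case of a single frame}
\label{sub:single}

The use of all frames in stability arguments has been questioned \cite{DJ}. For the present models one frame is enough. Fix $n$, and suppose that $K(n,n)$ is invertible at $\bar\Phi$ and that $\mathcal E\geq0$ in this frame. For small data,
\begin{equation}
\mathcal E_2=\int d^3x\,\bigl[\tfrac12K^{00}_{ab}\dot\psi^a\dot\psi^b-\tfrac12K^{ij}_{ab}\partial_i\psi^a\partial_j\psi^b+\dots\bigr],
\end{equation}
where the omitted terms have no time derivative and at most one space derivative. Taking first $\psi=0$, and then $\dot\psi=0$ with a rapidly oscillating $\psi$, we find
\begin{equation}
K(n,n)>0,\qquad K(s,s)\le0\quad\text{for } s\cdot n=0 .
\label{LH}
\end{equation}

Let $\Lambda_t=e^{tX}$ be an unbroken boost or null rotation. By covariance, the inequalities \eqref{LH} also hold for $\Lambda_tn$ and $\Lambda_ts$. Choose a null vector $l$ with $\Lambda_tl=e^tl$ for a boost, or $\Lambda_tl=l$ for a null rotation. Normalize it so that $s=l-n$ is orthogonal to $n$. Expanding $K(\Lambda_ts,\Lambda_ts)\le0$ gives
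\begin{equation}
0\le K(\Lambda_tn,\Lambda_tn)\le2K(\Lambda_tl,\Lambda_tn)-K(\Lambda_tl,\Lambda_tl).
\label{squeeze}
\end{equation}

For a boost, $e^t\Lambda_tn$ is bounded as $t\to-\infty$, and so is the right-hand side. The other null eigenvector gives a bound for $t\to+\infty$.

For a null rotation, $\Lambda_tn=n+tXn+\beta t^2l$ with $\beta\ne0$. The right-hand side is $O(t^2)$, so the $t^4$ term of the middle expression vanishes, which means $K(l,l)=0$. The right-hand side is then $O(t)$. The middle expression is a non-negative polynomial in $t$, and must be constant.

In both cases $K(\Lambda_tn,\Lambda_tn)$ is bounded. But this is just the positive definite form $K(n,n)$ transformed by $\rho(\Lambda_{-t})$. Hence $\rho(\Lambda_t)$ is bounded on $\mathcal T$, and $(\ast)$ gives the following.
\begin{quote}
(II) \emph{If $\mathcal S$ is noncompact, the exact Hamiltonian is unbounded from below in every frame in which $K^{00}$ is invertible at the vacuum.}
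\end{quote}

\subsection{Case of a Lagrangian quadratic in derivatives}
\label{sub:classification}

Next we classify the models of the form
\begin{equation}
\mathcal L=\tfrac12K^{\mu\nu}_{ab}(\Phi)\,\partial_\mu\Phi^a\partial_\nu\Phi^b+W^\mu_a(\Phi)\,\partial_\mu\Phi^a-V(\Phi),
\label{twoderiv}
\end{equation}
with $\mathcal M$ connected, $K^{00}$ invertible everywhere on $\mathcal M$, and $V(\bar\Phi)=0$. The data may approach any of the vacua $\rho(\Lambda)\bar\Phi$. Their energy is
\begin{equation}
\mathcal E=\int d^3x\,\bigl[\tfrac12K^{00}_{ab}\dot\Phi^a\dot\Phi^b-\tfrac12K^{ij}_{ab}\partial_i\Phi^a\partial_j\Phi^b-W^i_a\partial_i\Phi^a+V\bigr].
\end{equation}

Suppose that $\mathcal E\ge0$. Any point of $\mathcal M$ can be taken as the value of $\Phi$ in a ball of radius $R$, at a surface cost $O(R^2)$. Large $R$ shows that $V\ge0$. Large velocities and rapid oscillations inside the ball show that the inequalities \eqref{LH} hold at every point of $\mathcal M$.

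Since $\mathcal M$ is invariant, it follows that $K(k,k)>0$ for all timelike $k$ and $K(k,k)\le0$ for all spacelike $k$. So $K(k,k)$ vanishes on the light cone, and is proportional to $k^2$. This means that
\begin{equation}
K^{\mu\nu}_{ab}=-\eta^{\mu\nu}G_{ab}+C^{\mu\nu}_{ab},
\end{equation}
where $G_{ab}$ is a $\mathcal G$-invariant Riemannian metric on $\mathcal M$, and $C^{\mu\nu}_{ab}$ is antisymmetric in each pair of indices.

It remains to deal with $C$ and $W$. Take a configuration $\Phi(\vec x)$ with zero velocity. Let $\mathcal E_G$ be the contribution of $G$ and $V$ to its energy, and define
\begin{equation}
c^{\mu\nu}_{ij}=\tfrac12\int d^3x\,C^{\mu\nu}_{ab}\partial_i\Phi^a\partial_j\Phi^b,\qquad
w^\mu_i=\int d^3x\,W^\mu_a\partial_i\Phi^a .
\end{equation}
For signs $\tau_i=\pm1$ and $\Lambda\in\mathcal G$, consider the configuration $\rho(\Lambda)\Phi(\tau_1x^1,\tau_2x^2,\tau_3x^3)$. By covariance its energy is $\mathcal E_G-f_\tau(\Lambda)$, where
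\begin{equation}
f_\tau(\Lambda)=\sum_{i\ne j}\tau_i\tau_j\,\Lambda^i{}_\mu\Lambda^j{}_\nu c^{\mu\nu}_{ij}+\sum_i\tau_i\,\Lambda^i{}_\mu w^\mu_i .
\end{equation}

Each of these eight functions is at most $\mathcal E_G$, and their sum is zero. Each is therefore also at least $-7\mathcal E_G$. Multiplying by $\tau_i\tau_j$ or by $\tau_i$ and summing over the signs, we see that $\Lambda^i{}_\mu\Lambda^j{}_\nu c^{\mu\nu}_{ij}$ and $\Lambda^i{}_\mu w^\mu_i$ are bounded on $\mathcal G$ for each fixed $i$ and $j$. But a given component of a nonzero vector or bivector can be made arbitrarily large by a Lorentz transformation. Hence $c^{\mu\nu}_{ij}=w^\mu_i=0$ for every configuration.

Varying the configuration now shows that the two-forms $C^{\mu\nu}$ and the one-forms $W^\mu$ on $\mathcal M$ are closed. The corresponding terms in $\mathcal L$ are then locally total derivatives. Conversely, closed forms do not contribute to $\mathcal E$, because by Stokes' theorem the plane or line over which they are integrated can be moved to where $\Phi$ is constant. We have obtained the following classification.
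\begin{quote}
(III) \emph{The Hamiltonian of the model \eqref{twoderiv} is bounded from below if and only if, up to local total derivatives,}
\begin{equation}
\mathcal L=-\tfrac12G_{ab}(\Phi)\,\partial_\lambda\Phi^a\partial^\lambda\Phi^b-V(\Phi),
\label{sigma}
\end{equation}
\emph{with $G_{ab}$ a $\mathcal G$-invariant Riemannian metric and $V\ge0$.}
\end{quote}

The Lagrangian \eqref{sigma} is also invariant under Lorentz transformations that act on the coordinates alone, and no constant vacuum breaks these. Such an accidental symmetry is known from the sigma-model and supersymmetric aether theories \cite{SigmaAether,PS}. We see that in this class of models it is forced by stability.

\section{The antisymmetric two-tensor field on its own}
\label{sec:AS}

Regard $\bar B_{\mu\nu}\ne0$ as a Lorentz generator. It commutes with itself and with its dual, so both are unbroken. If $\bar B$ is not null, these two generators span a boost and a rotation. If it is null, they generate null rotations. Either way $\mathcal S$ is noncompact, and result (I) has an immediate consequence.
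\begin{quote}
(IV) \emph{No local Lagrangian for $B_{\mu\nu}$, with or without additional scalar fields and scalar multipliers, has a stable gauge-free vacuum with $\bar B_{\mu\nu}\ne0$.}
\end{quote}
This covers parity-odd terms, arbitrary dependence on the field, higher derivatives and smooth potentials. The same statement holds for a spacelike or null vector.

For kinetic terms quadratic in $B_{\mu\nu}$ and in derivatives, we can also deal with vacua that are not gauge-free. Put $E_i=B_{0i}$ and $H_i=\frac12\epsilon_{ijk}B_{jk}$, and normalize the invariants as
\begin{equation}
Y_1=\vec H^2-\vec E^2,\qquad Y_2=\vec E\cdot\vec H .
\end{equation}
By covariance, such a kinetic term is fixed up to total derivatives by its part quadratic in time derivatives. That part is a combination of $\dot{\vec E}{}^2$, $\dot{\vec H}{}^2$ and the parity-odd term $\dot{\vec E}\cdot\dot{\vec H}$.

The duality rotations $B\to B\cos\vartheta+B^*\sin\vartheta$ extend the discrete duality found in Ref.\ \cite{Potting}. They rotate $\vec E$ into $\vec H$ and act linearly on $(Y_1,Y_2)$. We use them to bring the time-derivative part to the form
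\begin{equation}
\tfrac12\bigl(\sigma_E\dot{\vec E}{}^2+\sigma_H\dot{\vec H}{}^2\bigr),\qquad\sigma_H\ne0 .
\end{equation}
The potential is either a smooth function $V(Y_1,Y_2)$, vanishing at the vacuum, or one of
\begin{align}
V&=\lambda_1(Y_1-y_1)+\lambda_2(Y_2-y_2),&&(y_1,y_2)\ne(0,0),\label{V2}\\
V&=\lambda(\alpha Y_1+\beta Y_2-y),&&(\alpha,\beta)\ne(0,0),\quad y\ne0 .\label{V1}
\end{align}

\subsection{Case $\sigma_E\ne0$}

For a smooth potential $K^{00}$ is invertible, and result (II) applies.

For the multiplier potentials, every point of the constraint surface is a vacuum. Choose one with $\vec E$ and $\vec H$ along the $z$ axis. With the potential \eqref{V2}, the tangent space consists of the transverse components of $\delta\vec E$ and $\delta\vec H$, on which $K^{00}$ is invertible.

With the potential \eqref{V1} there is one more direction, orthogonal to these with respect to $K^{00}$. It is tangent to the hyperbola $\alpha(H_z^2-E_z^2)+\beta E_zH_z=y$. This direction varies along the hyperbola, while $\sigma_E\,\delta E_z^2+\sigma_H\,\delta H_z^2$ vanishes in at most two directions. So there are again vacua at which $K^{00}$ is invertible.

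By (II), the Hamiltonian is unbounded from below for all three types of potential.

\subsection{Case $\sigma_E=0$}

After rescaling $B_{\mu\nu}$, this is the Kalb-Ramond kinetic term with sign $\sigma=\pm1$:
\begin{equation}
\mathcal L=\tfrac12\sigma\bigl[(\dot{\vec H}-\vec\nabla\times\vec E)^2-(\vec\nabla\cdot\vec H)^2\bigr]-V .
\end{equation}
The momentum is $\vec\pi=\sigma(\dot{\vec H}-\vec\nabla\times\vec E)$. It is subject to the constraint $\vec\nabla\times\vec\pi=-V_{\vec E}$, where subscripts on $V$ denote partial derivatives. After a partial integration the energy density becomes
\begin{equation}
\tfrac12\sigma\bigl[\vec\pi^2+(\vec\nabla\cdot\vec H)^2\bigr]+U,\qquad
U=V-\vec E\cdot V_{\vec E}=V+2\vec E^2V_1-Y_2V_2 .
\end{equation}
So $\sigma=1$ and $U\ge0$ are sufficient for positivity. Necessity is not obvious, because the constraint ties $\vec\pi$ to $\vec E$, as was stressed for the vector in Ref.\ \cite{BPW}.

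We prove necessity with exact solutions. Let $\vec E$, $\vec H$ and $\vec\pi$ lie in the $xy$ plane and depend on position only through a common rotation by the angle $\kappa z$. Such fields have zero divergence, and the curl acts on them as $-\kappa$. Both $V_{\vec E}$ and $V_{\vec H}$ are combinations of $\vec E$ and $\vec H$, so the ansatz is consistent. The field equations reduce to
\begin{equation}
\dot{\vec H}=\sigma\vec\pi-\kappa\vec E,\qquad\dot{\vec\pi}=-V_{\vec H},\qquad\kappa\vec\pi=V_{\vec E},
\label{helix}
\end{equation}
together with any constraints imposed by multipliers.

If the algebraic equations can be solved locally for $\vec E$ and the multipliers, Eqs.\ \eqref{helix} are ordinary differential equations and have solutions locally in time. These are periodic in space, with the uniform energy density
\begin{equation}
\frac{\sigma}{2\kappa^2}\,|V_{\vec E}|^2+U .
\label{density}
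\end{equation}
When this is negative, the energy decreases without bound as the periodic volume grows.

Consider first a smooth potential whose Hessian $V_{\vec E\vec E}$ is invertible on a dense set. The Hessian preserves the plane of $\vec E$ and $\vec H$, so on that set the last equation in \eqref{helix} can be solved for $\vec E$. If $U<0$ somewhere, expression \eqref{density} is negative at a nearby point of the set for large $\kappa$. If $\sigma=-1$, it is negative for small $\kappa$ at any point of the set where $V_{\vec E}\ne0$.

For the multiplier potentials, start from a point of the constraint surface with $\vec E\parallel\vec H$ and boost it transversally. This makes $\vec E$ and $\vec H$ linearly independent, and $\vec E^2$ as large as we wish. For the potential \eqref{V2}, the two constraints then determine $\vec E$ locally, and the last equation in \eqref{helix} determines $\lambda_1$ and $\lambda_2$. With $\lambda_2=0$ initially, we have $U=2\lambda_1\vec E^2$.

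For the potential \eqref{V1} with $\alpha\ne0$, take $\lambda\ne0$. The algebraic equations are solvable, because $V_{\vec E\vec E}=-2\alpha\lambda$ is definite and the $\vec E$-gradient of the constraint is nonzero. Here $U=\lambda(2\alpha\vec E^2-\beta Y_2)$. In both cases a suitable multiplier and a large $\kappa$ make expression \eqref{density} arbitrarily negative.

Finally, for $\alpha=0$ we may set $\beta=1$ and take $\vec E\parallel\vec H$. With $\lambda=\kappa\mu$, Eqs.\ \eqref{helix} reduce to
\begin{equation}
\pi=\mu H,\qquad E=y/H,\qquad\dot H=\sigma\mu H-\kappa y/H,\qquad\dot\mu=-\sigma\mu^2 .
\end{equation}
The energy density $\frac12\sigma\mu^2H^2-\kappa\mu y$ can again be made arbitrarily negative. Combining the two cases, we reach the following conclusion.
\begin{quote}
(V) \emph{With the potentials \eqref{V2} or \eqref{V1}, every quadratic kinetic term, of any parity, has a Hamiltonian that is unbounded from below. With a smooth potential that has a vacuum $\bar B\neq0$, and for which $V_{\vec E\vec E}$ is invertible on a dense set, the energy of all localized or periodic solutions is non-negative if and only if $\sigma_E=0$, $\sigma_H>0$ and $U\ge0$.}
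\end{quote}

The first part contains the no-go result of Ref.\ \cite{Potting}. The second part extends the analysis of Ref.\ \cite{Zhu} to potentials that depend on both invariants.

Since $\vec E^2$ is unbounded at fixed $Y_1$ and $Y_2$, the condition $U\ge0$ requires $V_1\ge0$ everywhere. At a vacuum $V_1=V_2=0$, so $V_1$ has a minimum there and $V_{11}=V_{12}=0$. This excludes every potential that gives $Y_1$ a mass term. An allowed example that fixes both invariants is
\begin{equation}
V=(Y_1+b^2)^3-Y_2^2,\qquad U=(Y_1+b^2)^2(\vec H^2+5\vec E^2+b^2)+Y_2^2 .
\end{equation}
Its first term is the cubic potential of Ref.\ \cite{Zhu}.

None of the vacua with $\sigma_E=0$ is gauge-free. For each $k\neq0$ the kinetic term annihilates the three-dimensional space of fluctuations $k_{[\mu}\zeta_{\nu]}$. The quadratic part of the potential involves $\delta B_{\mu\nu}$ only through $\delta Y_1$ and $\delta Y_2$, so at least one null vector survives. The example thus shows that the word ``gauge-free'' cannot be dropped from (I) or (IV).

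\section{Stable models}
\label{sec:models}

We now prove the converse of (I), by generalizing the use of $h^{\mu\nu}$ in Eq.\ \eqref{hybrid}. Let $\bar\Phi$ be any collection of tensors with compact $\mathcal S$. Averaging a future timelike vector over $\mathcal S$ gives an invariant unit timelike vector $\bar u$.

Let $\mathcal M$ be the orbit of $\bar\Phi$. On it, the rule $u(\rho(\Lambda)\bar\Phi)=\Lambda\bar u$ is unambiguous and defines a covariant unit vector. With $h^{\mu\nu}=\eta^{\mu\nu}+2u^\mu u^\nu$, take
\begin{equation}
\mathcal L=-\tfrac12\sum h^{\mu_1\nu_1}\cdots h^{\mu_r\nu_r}\,
\partial_\lambda\Phi_{\mu_1\dots\mu_r}\,\partial^\lambda\Phi_{\nu_1\dots\nu_r},
\end{equation}
summed over the tensors in $\Phi$. This is of the form \eqref{sigma}, so the exact Hamiltonian is non-negative. Moreover $Q(k)=-k^2G$, so the vacuum is gauge-free and stable. Together with (I), this gives the criterion.
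\begin{quote}
(VI) \emph{A Lorentz-breaking value $\bar\Phi$ is a stable gauge-free vacuum of some local Lorentz-invariant Lagrangian if and only if its unbroken subgroup is compact.}
\end{quote}
For instance, a symmetric two-tensor with a simple timelike eigenvector needs no companion field, in contrast to the antisymmetric one.

Let us return to models with $\bar B_{\mu\nu}\ne0$. A compact $\mathcal S$ fixes $\bar u$, as well as the electric and magnetic parts of $\bar B$ in the rest frame of $\bar u$. Hence $\mathcal S\subset SO(2)$, and by (I) there are at least five massless modes. This minimum is attained by
\begin{equation}
B_{\mu\nu}=b\,(u_\mu e_\nu-e_\mu u_\nu)+\bar b\,\epsilon_{\mu\nu\rho\sigma}u^\rho e^\sigma,
\qquad u^2=-1,\quad e^2=1,\quad u\cdot e=0,
\end{equation}
with constants $(b,\bar b)\ne(0,0)$. Here $\mathcal M=\mathcal G/SO(2)$. Only one field is added to the four NG fields of $B_{\mu\nu}$, namely the rapidity of $u$ in the timelike principal plane of $B_{\mu\nu}$.

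Let $\perp$ denote the projection orthogonal to $u$ and $e$. Under $SO(2)$ the tangent space splits into the scalar $e\cdot du$ and the two vectors $(du)_\perp$ and $(de)_\perp$. By (III), every model \eqref{twoderiv} on $\mathcal M$ with invertible $K^{00}$ and a bounded Hamiltonian is therefore equivalent to
\begin{align}
\mathcal L=-\tfrac12\bigl[&c_0(e\cdot\partial u)^2+c_1(\partial u)_\perp^2+c_2(\partial e)_\perp^2
+2c_3(\partial_\lambda u)_\perp\cdot(\partial^\lambda e)_\perp\nonumber\\
&+2c_4\,\epsilon^{\mu\nu\rho\sigma}u_\mu e_\nu\,\partial_\lambda u_\rho\,\partial^\lambda e_\sigma\bigr],
\end{align}
with $c_0>0$, $c_1>0$ and $c_1c_2>c_3^2+c_4^2$. The last term is parity odd. Ref.\ \cite{Potting} also contains a preliminary model with five modes, in which three components of $B_{\mu\nu}$ have no kinetic term. Setting those components to zero gives the special case $\bar b=c_3=c_4=0$, $c_0=c_1$.

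Result (III) likewise gives the general model on the seven-dimensional constraint surface of the hybrid model \eqref{hybrid}. Its orbits are labeled by the angle $\theta$ between the electric and magnetic parts $E_u$ and $H_u$ of $B_{\mu\nu}$ in the rest frame of $u$. For $0<\theta<\pi$ the unbroken subgroup is trivial. An invariant metric is then a positive definite $7\times7$ matrix function of $\theta$, in the basis formed by $d\theta$ and the six left-invariant forms on $\mathcal G$. If $\theta$ is fixed by a further constraint, exactly 21 constant parameters remain.

The multipliers can also be replaced by a smooth potential. Let $B_{\mu\nu}$ be unconstrained, and let $A^\mu=a\,e^su^\mu$ range over the interior of the future light cone. Take
\begin{align}
\mathcal L={}&-\tfrac12a^2\bigl(\partial_\lambda s\,\partial^\lambda s+\partial_\lambda u_\mu\partial^\lambda u^\mu\bigr)
-\tfrac14h^{\mu\rho}h^{\nu\sigma}\partial_\lambda B_{\mu\nu}\partial^\lambda B_{\rho\sigma}\nonumber\\
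&-\kappa_1(A^2+a^2)^2-\kappa_2(E_u^2-b^2)^2-\kappa_3(H_u^2-\bar b^2)^2,
\end{align}
with positive constants. This is of the form \eqref{sigma}. All ten components propagate with positive energy, seven of them massless and three massive. For the polynomial sigma-model term, the length of $A^\mu$ is a ghost \cite{Elliott,Carroll}. Here it is not, because the kinetic term of $s$ has the opposite sign.

\section{Conclusions}
\label{sec:conclusions}

We have shown that, in the absence of a linearized gauge invariance, stable spontaneous Lorentz breaking is possible precisely when the unbroken subgroup is compact. The vacuum must therefore leave a timelike direction invariant. This explains why the antisymmetric tensor of Ref.\ \cite{Potting} needed a companion field, and it shows that no other kinetic term or potential can remove that need while keeping the vacuum gauge-free. The companion can be reduced to a single field component. At the two-derivative level, the stable models with an invertible kinetic matrix are exactly the Riemannian sigma models.

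The argument also restricts couplings to bosonic matter. A term $c^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi$ for a scalar $\chi$, with a nonzero traceless $c^{\mu\nu}$ built from the vacuum values, violates Eq.\ \eqref{propagator}. It therefore produces negative energies in some frame. Such couplings can still be used in an effective theory restricted to moderately boosted frames \cite{KL}.

Our results have the following limits. They concern constant vacua of tensor fields in Minkowski space. For general constrained or higher-derivative Lagrangians, result (I) is a statement about the energy in perturbation theory, whereas (II), (III) and (V) concern the exact Hamiltonian. Vacua with a linearized gauge invariance were analyzed only for quadratic kinetic terms of $B_{\mu\nu}$. Finally, an unbounded Hamiltonian does not by itself imply that small perturbations grow. It would be interesting to find the corresponding criterion in the presence of gauge fields and dynamical gravity.

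\appendix
\section{Noncompact unbroken subgroups}
\label{app}

Here we prove statement $(\ast)$. Every nonzero element of $\mathfrak g$ is conjugate either to a null-rotation generator or to $\alpha J_{03}+\beta J_{12}$. In a tensor representation, $J_{03}$ and $J_{12}$ commute and are diagonalizable, with real and imaginary eigenvalues respectively. So if $\alpha J_{03}+\beta J_{12}$ annihilates $\bar\Phi$ and $\alpha\ne0$, then $J_{03}$ annihilates it too.

Consequently, either $\mathfrak s$ contains a boost or a null rotation, or all its nonzero elements are rotations. In the latter case $\mathfrak s$ is conjugate to $0$, $\mathfrak{so}(2)$ or $\mathfrak{so}(3)$, by the classification of the subalgebras of $\mathfrak g$ \cite{PWZ}. The group $\mathcal S$ is defined by polynomial equations and has finitely many components, so it is then compact.

Suppose instead that $X\in\mathfrak s$ is a boost or a null rotation. The eigenvalues of $\rho(X)$ are real, so $\rho(e^{tX})$ can be bounded on $\mathcal T$ only if $\rho(X)$ vanishes there. For every $X'\in\mathfrak g$ we then have
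\begin{equation}
\rho([X,X'])\bar\Phi=\rho(X)\rho(X')\bar\Phi=0,
\end{equation}
which means that $[X,\mathfrak g]\subset\mathfrak s$.

If $X$ is a null rotation, we may take $X=J_{01}+J_{31}$. Its commutator with $J_{01}-J_{31}$ is a nonzero multiple of $J_{03}$, so $\mathfrak s$ also contains a boost. We may therefore assume that $X=J_{03}$. Then $[X,\mathfrak g]$ contains $J_{01}$, $J_{02}$, $J_{31}$ and $J_{32}$, which generate all of $\mathfrak g$. This contradicts $\mathcal S\ne\mathcal G$, and $(\ast)$ follows.

\end{document}
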